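# Any $l$-state solutions of the Manning-Rosen potential with the exact centrifugal term

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bound states of the Manning-Rosen potential are determined for every $l\ge1$ without approximating the centrifugal term. The wave functions are series that converge for all $r>0$. The energies are characterized exactly by nested polynomial inequalities, with a proved rate of convergence. We also derive a closed energy formula with explicit upper and lower error bounds. For $A=2b$ its error is $O(b^{-8})$, while no replacement of the centrifugal term of Greene-Aldrich or Pekeris type can give the five lowest levels of a partial wave to better than order $b^{-4}$. The critical coupling constants are shown to contain a term of order $ln/\ln n$ (the product of $l$ and $n/\ln n$), which the existing formulas miss. The $s$-wave and Hulthén cases are discussed.

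Keywords: Bound states; Manning-Rosen potential; Centrifugal term; Energy bounds; Critical coupling.

## I. Introduction

Solvable exponential potentials are standard models for molecular vibrations and screened interactions. Their solvability is usually confined to $s$-waves, because the centrifugal barrier is not a rational function of the exponential variable. A much studied example is the Manning-Rosen (M-R) potential [1],

$$V(r)=\frac{\hbar^2}{2\mu b^2}\left[\alpha(\alpha-1)y^2-Ay\right],\qquad y=\frac1{e^{r/b}-1},\tag{1}$$

with real $A,\alpha$ and range $b>0$. Its analytical treatments for $l\neq0$ rest on a replacement

$$b^2/r^2\approx d_0+d_1y+d_2y^2.\tag{2}$$

The Greene-Aldrich choice $(d_0,d_1,d_2)=(0,1,1)$ [2] was used by Qiang and Dong [3] and, with the Nikiforov-Uvarov method, by Ikhdair and Sever [4]. Other versions add a constant, usually $d_0=1/12$ [5,6], adjust the coefficients [7], or combine several such choices [8]. These works assess their accuracy by numerical comparison. A recent study of a related potential stresses that levels near threshold require the exact barrier [9]. The most accurate M-R energies come from J-matrix [10] and pseudospectral [11] calculations, which carry no proved error bounds.

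More is known in the Hulthén case $\alpha=0,1$. There one has formal perturbation series [12], envelope bounds [13], the leading WKB law for the critical couplings [14], and 60-digit tables of those couplings [15].

In this work we keep the barrier exact and obtain three results:

1. An exact quantization condition for all bound states, including those at threshold.
2. A closed energy formula with two-sided error bounds, of higher order than any scheme (2) with coefficients independent of the radial quantum number $n$.
3. The first correction to the large-$n$ law for the critical couplings.

The first result is related to the Hill determinant method [16], and a maximum principle excludes spurious solutions. The second combines first-order perturbation theory with the argument of Temple and Kato [17].

Section II gives the expansions of the centrifugal term, and Section III derives the three results. Section IV compares the bounds with published energies. Section V treats the limitation of Eq. (2) and the special cases, and Section VI concludes.

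## II. The Expansion Method

Put $x=r/b$, $z=e^{-x}$, $t=1-z$ and $\varphi=t^2/z=4\sinh^2(x/2)$, so that $y=z/t$ and $1/\varphi=y+y^2$. The part of the barrier omitted in Refs. [3,4] is proportional to

$$w=\frac1{x^2}-\frac1\varphi=\frac1{\ln^2(1-t)}-\frac{1-t}{t^2}.\tag{3}$$

This function is analytic in the $t$-plane cut along $[1,\infty)$. It equals $1/12$ at $t=0$ and tends to zero as $t\to1$ or $t\to\infty$. At $t=1+e^v+i0$ its imaginary part is $2\pi v/(v^2+\pi^2)^2$. Cauchy's formula, followed by pairing $v$ with $-v$, gives

$$w=\int_{-\infty}^{\infty}\frac{2v}{(v^2+\pi^2)^2}\frac{e^v\,dv}{1+e^v-t}=\int_0^\infty\frac{2v}{(v^2+\pi^2)^2}\frac{\sinh v\,dv}{\cosh v+1+\varphi/2}.\tag{4}$$

Expanding the first integral for $|t|<1$, we find

$$w=\frac1{12}-\sum_{j\ge2}c_jt^j,\qquad c_j=\int_0^\infty\frac{2v}{(v^2+\pi^2)^2}\frac{e^{jv}-e^v}{(1+e^v)^{j+1}}\,dv>0.\tag{5}$$

The limit $t\to1$ gives $\sum c_j=1/12$, so $0<w<1/12$ for $x>0$. By Eq. (3) the $c_j$ are rational: $c_2=c_3=1/240$, $c_4=221/60480$, and so on. Up to sign they are the coefficients of Cowell's integration formula [18].

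We also write $w/z=\sum_{j\ge0}\sigma_jt^j$, where $\sigma_j=1/12-\sum_{2\le i\le j}c_i$ is positive and nonincreasing. Then $w\ge\sigma_j(1-t^{j+1})$. Taking $t=1-1/j$ and using $w<1/x^2$ yields

$$0<\sigma_j<2/\ln^2j,\qquad j\ge2.\tag{6}$$

The second integral in Eq. (4) shows that $w$ is decreasing and convex in $\varphi$, and that its Taylor remainders in $\varphi$ alternate in sign. With the coefficients read from Eq. (3), we have for all $x>0$

$$\left|\frac{dw}{d\varphi}\right|\le\frac1{240},\qquad 0\le\frac1{12}-\frac{\varphi}{240}+\frac{31\varphi^2}{60480}-w\le\frac{289\varphi^3}{3628800}.\tag{7}$$

## III. Bound-State Solutions with the Exact Centrifugal Term

Let $l\ge1$ and define

$$L=l(l+1),\qquad \nu=\tfrac12+\sqrt{(\alpha-\tfrac12)^2+L},\qquad G=\nu(\nu-1),\qquad B=A+\alpha(\alpha-1).$$

With $\lambda=2\mu b^2E/\hbar^2=-\varepsilon^2$, the radial Schrödinger equation is exactly

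$$HR=\lambda R,\qquad H=H_0+Lw,\qquad H_0=-\frac{d^2}{dx^2}+\frac G\varphi-By.\tag{8}$$

Since $\nu>3/2$, square integrability at the origin selects the regular solution $R\sim x^\nu$. The essential spectrum of both operators is $[0,\infty)$.

The operator solved in Refs. [3,4] is $H_0$. Its levels are $-e_n^2$, where for $N^2<B$

$$N=n+\nu,\qquad e_n=\frac{B-N^2}{2N},\qquad R_n^0=z^{e_n}t^\nu\,{}_2F_1(-n,n+2e_n+2\nu;2\nu;t).\tag{9}$$

We set $e_n=0$ if $N^2\ge B$. The exact levels are denoted by $\lambda_n=-\varepsilon_n^2$, with $\lambda_n=0$ if level $n$ is absent. The min-max principle and $0<w<1/12$ give

$$-e_n^2\le\lambda_n\le-e_n^2+L/12.\tag{10}$$

### A. Exact quantization condition

The substitution $R=z^\varepsilon t^\nu f(t)$ turns Eq. (8) into

$$t(1-t)f''+[2\nu-(2\nu+2\varepsilon+1)t]f'-(\nu^2+2\varepsilon\nu-B)f=L\,t\,\frac wz\,f.\tag{11}$$

The only singularity in $|t|<1$ is the regular one at $t=0$. Hence the regular solution $f=\sum a_kt^k$, with $a_0=1$, converges for all $r>0$.

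Let $F_k=a_0+\dots+a_k$, with $F_k=0$ for $k<0$, and put

$$p_k=(k+1)(k+2\nu),\qquad q_k=(k+\nu)^2+2\varepsilon(k+\nu)-B.$$

Comparing powers of $t$, and using $f/z=\sum F_kt^k$ and $\sum c_j=1/12$, we obtain

$$p_ka_{k+1}=q_ka_k+Lm_k,\qquad m_k=\sum_{j=0}^{k-1}\sigma_ja_{k-1-j}=\sum_{j\ge2}c_j(F_{k-1}-F_{k-1-j}).\tag{12}$$

Thus $F_k(\varepsilon)$ is an explicit polynomial of degree $k$.

Let $\varepsilon\ge0$, and let $K_0$ be the least positive integer with $(K_0+\nu)^2\ge B+L/12$. Then $q_k\ge L/12$ for $k\ge K_0$. Call $F_K$ an *upper record* if $F_K>F_j$ for all $-1\le j<K$, and define a *lower record* likewise. Equation (12) can be written as

$$p_K(F_{K+1}-F_K)=\left(q_K-\frac L{12}\right)(F_K-F_{K-1})+L\sum_{j\ge2}c_j(F_K-F_{K-1-j}).\tag{13}$$

Suppose that $F_K$ is an upper record for some $K\ge K_0$. The right side of Eq. (13) is then positive, so by induction every later $F_k$ is an upper record. For $k>K$ it follows that $m_k>0$ and

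$$\frac{a_{k+1}}{a_k}>\frac{q_k}{p_k}=1+\frac{2\varepsilon-1}k+O(k^{-2}).$$

Hence $a_k\ge ck^{2\varepsilon-1}$ with $c>0$, and $f\to+\infty$ as $t\to1$. In the same way, a lower record gives $f\to-\infty$.

If no record occurs at any $K\ge K_0$, then the $F_k$ are bounded. In that case $f=(1-t)\sum F_kt^k$ is bounded too.

At infinity Eq. (8) has solutions behaving as $e^{\pm\varepsilon x}$ if $\varepsilon>0$, and as $x^{l+1}$ and $x^{-l}$ if $\varepsilon=0$. In both cases $R$ is square integrable exactly when $f$ is bounded. Therefore the sets

$$S_K=\Big\{\varepsilon\ge0:\ \min_{-1\le j<K}F_j(\varepsilon)\le F_K(\varepsilon)\le\max_{-1\le j<K}F_j(\varepsilon)\Big\},\qquad K\ge K_0,\tag{14}$$

decrease with $K$, and their intersection gives precisely the eigenvalues. The values of $\varepsilon$ that produce upper records and those that produce lower records form disjoint open subsets of $[0,\infty)$. An interval meeting both subsets must therefore contain a level.

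To find the rate of convergence, let $\varepsilon$ range over a compact subset of $\operatorname{Re}\varepsilon>0$. Put

$$\beta_k=(k+1)^{1-2\varepsilon}a_k,\qquad \beta_k^*=\max_{j\le k}|\beta_j|.$$

Split the first sum for $m_k$ at $j=\sqrt k$ and use Eq. (6). This gives $|m_k|\le C\beta_k^*k^{2\operatorname{Re}\varepsilon}/\ln^2k$, and hence

$$|\beta_{k+1}-\beta_k|\le\frac{C'\beta_k^*}{k\ln^2k}.$$

Since $\sum1/(k\ln^2k)$ converges, the $\beta_k$ are uniformly bounded and converge uniformly to a limit $\beta(\varepsilon)$. Summation gives $K^{-2\varepsilon}F_K\to\beta/(2\varepsilon)$ and $z^{2\varepsilon}f\to\Gamma(2\varepsilon)\beta$. Thus, locally uniformly,

$$D_K(\varepsilon):=\Gamma(2\varepsilon+1)K^{-2\varepsilon}F_K(\varepsilon)\ \longrightarrow\ D(\varepsilon):=\lim_{x\to\infty}e^{-\varepsilon x}R(x).\tag{15}$$

The zeros of the analytic function $D$ are the positive $\varepsilon_n$. Moreover, $2\varepsilon D$ is the Wronskian of the solution asymptotic to $e^{-\varepsilon x}$ with $R$. Differentiating it at a zero gives the standard Jost-function identity [19]

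$$f(1)\,D'(\varepsilon_n)=\int_0^\infty R^2\,dx.\tag{16}$$

These zeros are therefore simple. By Hurwitz's theorem, $F_K$ has exactly one zero near each of them for large $K$. That zero is real, because $F_K$ has real coefficients.

Now let $\varepsilon\in S_K$ lie in a fixed compact interval of $(0,\infty)$. Nesting gives $|F_K|\le\max_{j<K_0}|F_j|$, so $|D_K(\varepsilon)|\le CK^{-2\varepsilon}$. For large $K$ this places $\varepsilon$ in a neighborhood of some $\varepsilon_n$ where $|D_K'|$ is bounded below. Since $\varepsilon_n\in S_K$ as well,

$$|\varepsilon-\varepsilon_n|\le C\left(K^{-2\varepsilon}+K^{-2\varepsilon_n}\right).$$

In particular $|\varepsilon-\varepsilon_n|\ln K\to0$, so the two terms on the right are comparable. We have proved the following.

**Result 1.** *Let $l\ge1$ and $\varepsilon\ge0$. Then $E=-\hbar^2\varepsilon^2/(2\mu b^2)$ is an exact eigenvalue if and only if $\varepsilon$ belongs to all the nested sets $S_K$. On any compact interval of $(0,\infty)$ and for large $K$, every point of $S_K$ lies within $O(K^{-2\varepsilon_n})$ of some $\varepsilon_n$. Each $\varepsilon_n>0$ is approached at this rate by a simple real zero of $F_K$. The zeros of $F_K$ have no other limit points in $\operatorname{Re}\varepsilon>0$.*

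### B. Closed energy formula

Assume that

$$e_n>3/2,\qquad \Delta:=e_n^2-e_{n+1}^2-L/12>0.\tag{17}$$

Level $n$ then exists, by Eq. (10). Let $\langle\cdot\rangle$ denote the average in the normalized state $R_n^0$. The moments $M_k=\langle\varphi^k\rangle$ with $k\le3$ are finite, and they are rational functions of $e_n$ and $\nu$:

$$M_k=\frac{I_k}{I_0},\qquad I_k=\sum_{i,j=0}^ng_ig_j\,\mathrm B(2e_n-k,\,2\nu+2k+i+j+1),\qquad g_i=\frac{(-n)_i(n+2e_n+2\nu)_i}{i!\,(2\nu)_i}.\tag{18}$$

Here $\mathrm B$ is the beta function and $(\cdot)_i$ is the rising factorial. For $n=0$ this reduces to

$$M_k=\frac{(2\nu+1)_{2k}}{(2e_0-k)_k\,(2e_0+2\nu+1)_k}.\tag{19}$$

The mean of $H$ in this state is $\bar\lambda=-e_n^2+L\langle w\rangle$, and its variance is $\Sigma^2=L^2(\langle w^2\rangle-\langle w\rangle^2)$. A variance is half the mean square difference of two independent samples. The first bound in Eq. (7) therefore gives

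$$\Sigma^2\le L^2(M_2-M_1^2)/240^2.$$

Let $\lambda_+=-e_{n+1}^2$. By Eq. (10), $H$ has no spectrum in $(\lambda_n,\lambda_+)$, so $(H-\lambda_n)(H-\lambda_+)\ge0$. Averaging gives

$$\Sigma^2\ge(\bar\lambda-\lambda_n)(\lambda_+-\bar\lambda).$$

Since $\lambda_+-\bar\lambda\ge\Delta$, we get $\lambda_n\ge\bar\lambda-\Sigma^2/\Delta$.

For $n\ge1$ there is likewise no spectrum in $(\lambda_-,\lambda_n)$, where $\lambda_-=-e_{n-1}^2+L/12$. The sequence $e_n^2$ is convex in $n$, so $\bar\lambda-\lambda_-\ge\Delta$. The same argument gives $\lambda_n\le\bar\lambda+\Sigma^2/\Delta$. For $n=0$ the variational principle gives $\lambda_0\le\bar\lambda$. Inserting the second bound of Eq. (7) into $\bar\lambda$ completes the proof of the next result.

**Result 2.** *Under the conditions (17), the exact energy is*

$$E_{nl}=\frac{\hbar^2}{2\mu b^2}\left[-\left(\frac{B-N^2}{2N}\right)^2+L\left(\frac1{12}-\frac{M_1}{240}+\frac{31M_2}{60480}\right)+\eta\right],\tag{20}$$

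*where*

$$-\frac{289LM_3}{3628800}-T\le\eta\le T,\qquad T=\frac{L^2(M_2-M_1^2)}{240^2\,\Delta}.\tag{21}$$

*For $n=0$ one also has $\eta\le0$.*

Let $B\to\infty$ at fixed $n,l,\alpha$. In the variable $Bx$, the state $R_n^0$ tends to a Coulomb state of angular momentum $\nu-1$. By dominated convergence, $B^{2k}M_k$ tends to the corresponding Coulomb moment. In particular,

$$M_k=O(B^{-2k}),\qquad B^2M_1\to2N^2(5N^2+1-3G).\tag{22}$$

Also $\Delta$ grows like $B^2$, so $\eta=O(B^{-6})$. For the customary choice $A=2b$, dropping $\eta$ changes the energy by $O(b^{-8})$. The formula of Refs. [3,4] is the first term of Eq. (20), and its error is of exact order $b^{-2}$.

### C. Critical coupling constant

Let $A_c$ be the coupling above which level $n$ has negative energy, and put $\kappa^2=A_c+\alpha(\alpha-1)$. We fix $l$ and $\alpha$ and let $n\to\infty$.

Equation (10) gives $\kappa\ge N$. For every $\xi>0$ there is a constant $C_\xi$ with $Lw\le\xi^2+C_\xi y$. Comparison with Eq. (9) then gives $\kappa^2\le N^2+2N\xi+C_\xi$. Hence

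$$\kappa-N\to0.\tag{23}$$

The number of negative levels equals the number of zeros of the regular zero-energy solution. This number is locally constant in $A$ wherever that solution grows as $x^{l+1}$. At $A_c$ the solution must therefore decay as $x^{-l}$.

Set $z=\sin^2(\theta/2)$ and $R=\sqrt{\cot(\theta/2)}\,U$. The zero-energy equation becomes

$$U''+\left[\kappa^2+\frac1{16\sin^2(\theta/2)}-\frac{G+3/16}{\cos^2(\theta/2)}-Lw\cot^2\frac\theta2\right]U=0.\tag{24}$$

We match the regular and decaying solutions at $\theta=\pi/2$.

On $[\pi/2,\pi)$, Eq. (24) is the normal form of Bessel's equation of order $2\nu-1$ in $\pi-\theta$, plus a bounded potential independent of $\kappa$. Such a potential changes the regular solution of unit amplitude, and $\kappa^{-1}$ times its derivative, by $O(\kappa^{-1})$ [20]. Near $\theta=\pi/2$ we thus have

$$U\propto\cos[\kappa(\pi-\theta)-\nu\pi+\pi/4]+O(\kappa^{-1}),\tag{25}$$

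with the corresponding formula for $U'/\kappa$.

On $(0,\pi/2]$ put $\rho=\kappa\theta$ and $U=\sqrt\rho\,Z$. With $\gamma$ denoting Euler's constant, define

$$X=2\ln\kappa+2\gamma,\qquad \rho_0=2e^{-\gamma},\qquad \tau=X-2\ln(\rho/\rho_0),\qquad \omega=2l/X.$$

Since $x=\tau+O(\theta^2)$ and $w=\tau^{-2}+O(\theta^2)$, we have uniformly

$$Z''+\frac{Z'}\rho+Z=QZ,\qquad Q=\frac{4L}{\rho^2\tau^2}+O(\kappa^{-2}).\tag{26}$$

For $\rho\le\rho_0$ the decaying solution is $Z=(X/\tau)^lh$, where $h(0)=1$ and

$$h'(\rho)=-\int_0^\rho\frac s\rho\left[\frac{\tau(\rho)}{\tau(s)}\right]^{2l}\left[1+O(\kappa^{-2})\right]h(s)\,ds.\tag{27}$$

The factor $[\tau(\rho)/\tau(s)]^{2l}$ lies in $[0,1]$. It differs from $1$ by at most $2\omega\ln(\rho/s)$, and from $(s/\rho)^{2\omega}$ by $O(X^{-2}\ln^2(\rho_0/s))$. Both comparison kernels give Bessel equations, and Gronwall's inequality yields

$$h=J_0(\rho)+O(\rho^2/X),\qquad h=\Gamma(1+\omega)(2/\rho)^\omega J_\omega(\rho)+O(X^{-2}).\tag{28}$$

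The second estimate also holds after differentiation. At $\rho_0$, therefore, $Z$ and $Z'$ agree up to $O(X^{-2})$ with the value and derivative of

$$\Gamma(1+\omega)e^{\gamma\omega}J_\omega=J_0+\tfrac{\pi\omega}2Y_0+O(X^{-2}).$$

Write $(Z,Z')=C_1(J_0,J_0')+C_2(Y_0,Y_0')$. Variation of constants gives

$$C_1'=-\tfrac\pi2\rho QY_0Z,\qquad C_2'=\tfrac\pi2\rho QJ_0Z,\qquad C_2(0)=0.$$

On $[\rho_0,\kappa\pi/2]$ the function $\rho(J_0^2+Y_0^2)$ is bounded. Splitting this interval at $\sqrt\kappa$ shows that $\int|Q|\,d\rho=O(X^{-2})$. Hence $C_1=1+O(X^{-2})$ and $C_2=O(X^{-1})$ throughout it.

We now integrate $C_2'$ from $0$, using these estimates and Eq. (28). For $\rho\le\sqrt\kappa$ we have $X/\tau=1+O(|\ln(\rho/\rho_0)|/X)$. The range $\rho>\sqrt\kappa$ and the $O(\kappa^{-2})$ part of $Q$ contribute $O(\kappa^{-1/2})$. The result is

$$\frac2\pi C_2\!\left(\frac{\kappa\pi}2\right)=\int_0^{\rho_0}\frac{4LX^l\,d\rho}{\rho\,\tau^{l+2}}+\frac{4L}{X^2}\left[\int_0^{\rho_0}\frac{J_0^2-1}\rho\,d\rho+\int_{\rho_0}^\infty\frac{J_0^2}\rho\,d\rho\right]+O(X^{-3}).\tag{29}$$

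The first integral equals $2l/X$. The bracket vanishes, because the Weber-Schafheitlin integral [21] gives, as $s\to0^+$,

$$\int_0^\infty J_0^2\rho^{s-1}d\rho=\frac{2^{s-1}\Gamma(1-s)\Gamma(s/2)}{\Gamma(1-s/2)^3}=\frac1s+\ln\rho_0+O(s),$$

and $\int_0^{\rho_0}\rho^{s-1}d\rho$ has the same first two terms. Near $\theta=\pi/2$ the decaying solution is therefore

$$U\propto\cos(\kappa\theta-\pi/4-\phi)+O(\kappa^{-1}),\qquad \phi=\arctan\frac{C_2}{C_1}=\frac{\pi l}X+O(X^{-3}),$$

again with the corresponding formula for $U'/\kappa$.

Its Wronskian with the solution (25) must vanish, so $\sin[\pi(\kappa-\nu)-\phi]=O(\kappa^{-1})$. Equation (23) fixes the branch, and $\kappa=N+l/X+O(X^{-3})$. Squaring gives the third result.

**Result 3.** *For fixed $l\ge1$ and $\alpha$, as $N=n+\nu\to\infty$,*

$$A_c=N^2-\alpha(\alpha-1)+\frac{l\,N}{\ln N+\gamma}+O\!\left(\frac N{\ln^3N}\right).\tag{30}$$

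### D. Wave functions

For each level with $\varepsilon_n>0$, Eqs. (12) and (16) give the exact normalized radial function

$$R_{nl}(r)=\left[b\,f(1)\,D'(\varepsilon_n)\right]^{-1/2}e^{-\varepsilon_nr/b}\sum_{k\ge0}a_k(\varepsilon_n)\left(1-e^{-r/b}\right)^{k+\nu}.\tag{31}$$

Here $f(1)=\lim_{t\to1}f(t)$, and $D'=\lim D_K'$ by Eq. (15).

## IV. Numerical Results

Table I illustrates Result 2 for several nodeless states. The bounds were obtained by hand substitution in Eqs. (19)-(21) and are rounded outward. The other columns are quoted from the literature, with the values of Ref. [6] taken from the tables of Ref. [11].

**Table I.** Values of $-E_{0l}$ for $\hbar=\mu=1$ and $A=2b$.

| State | $\alpha$ | $1/b$ | Ref. [4] | Ref. [6] | Lower bound | Upper bound | Ref. [11] |
|---|---|---|---|---|---|---|---|
| $2p$ | 0.75 | 0.025 | 0.1205793 | 0.1205273 | 0.12052730892 | 0.12052730894 | 0.1205273089 |
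| $2p$ | 0.75 | 0.050 | 0.1084228 | 0.1082145 | 0.1082151725 | 0.1082151730 | 0.1082151728 |
| $2p$ | 1.5 | 0.025 | 0.0900228 | 0.0899708 | 0.08997087541 | 0.08997087542 | 0.0899708754 |
| $2p$ | 1.5 | 0.050 | 0.0802472 | 0.0800389 | 0.0800399895 | 0.0800399910 | 0.0800399908 |
| $3d$ | 1.5 | 0.025 | 0.0396344 | 0.0394782 | 0.0394789420 | 0.0394789426 | 0.0394789425 |
| $5g$ | 1.5 | 0.025 | 0.0091210 | 0.0086002 | 0.0086147 | 0.0086152 | 0.0086150371 |

Every pseudospectral value is consistent with the bounds to its printed precision. For the two $2p$ states at $1/b=0.025$, the bounds are narrower than that precision.

## V. Discussions

We first show that no choice of coefficients in Eq. (2) can match Result 2. Let $d_0,d_1,d_2$ depend in any way on $A,b,\alpha,l$, but not on $n$. By Eq. (9), the resulting levels have the form

$$\lambda_n'=C'-\frac{B'^2}{4(n+\nu')^2}-\frac{(n+\nu')^2}4,\qquad \nu'>0,$$

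with $C',B',\nu'$ independent of $n$. By Eqs. (20)-(22), the exact levels satisfy

$$\lambda_n=\frac B2+\frac L{12}-\frac{B^2}{4N^2}-\frac{N^2}4-\frac{LN^2(5N^2+1-3G)}{120B^2}+o(B^{-2}).\tag{32}$$

Suppose that $\lambda_n'-\lambda_n=o(B^{-2})$ for $n=0,\dots,4$ along some sequence $B\to\infty$. Taking third differences in $n$ gives, for $i=0,1$,

$$B'^2\chi(\nu'+i)=B^2\chi(\nu+i)+O(B^{-2}),\qquad \chi(\nu)=\int_0^\infty s(1-e^{-s})^3e^{-\nu s}ds.$$

The Cauchy-Schwarz inequality gives $(\ln\chi)''>0$, so $\chi(\nu+1)/\chi(\nu)$ has a positive derivative. Dividing the two relations yields $\nu'-\nu=O(B^{-4})$, and then $B'^2-B^2=O(B^{-2})$. Consequently

$$B^2(\lambda_n'-\lambda_n)=u_0+\frac{u_1}{N^2}+\frac{u_2}{N^3}+\frac L{120}N^2(5N^2+1-3G)+o(1),$$

where the $u_i$ do not depend on $n$.

By Descartes' rule, a nontrivial combination of five powers of $N$ has at most four positive zeros. On the five values of $N$, the term containing $L$ therefore lies at a positive distance from the span of $1,N^{-2},N^{-3}$. This contradicts the supposition. Hence there is a $c>0$, depending only on $l$ and $\alpha$, such that every such scheme obeys

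$$\max_{0\le n\le4}|\lambda_n'-\lambda_n|\ge cB^{-2}\qquad\text{for large }B.\tag{33}$$

For $A=2b$ this is an energy error of at least order $b^{-4}$, against $O(b^{-8})$ for Eq. (20).

At threshold, Ref. [4] gives $A_c=N^2-\alpha(\alpha-1)$. By Result 3, it predicts a level that does not exist on an interval of $A$ of length asymptotic to $l\,N/\ln N$. The choice $d_0=1/12$ adds $N\sqrt{L/3}$ to that value, and so overestimates $A_c$ by an amount of order $N$.

There are two special cases. For $l=0$ the term $Lm_k$ disappears from Eq. (12). The series then terminates when $q_n=0$, which returns the known $s$-wave solution (9).

For $\alpha=0,1$ we have the Hulthén potential, with $N=n+l+1$. In atomic units, with $\delta=1/b$ and $A=2/\delta$, Eq. (32) becomes

$$E_{nl}=-\frac12\left(\frac1N-\frac{N\delta}2\right)^2+\frac{L\delta^2}{24}-\frac{LN^2(5N^2+1-3L)}{960}\,\delta^4+o(\delta^4).$$

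These are the first terms of the formal screening expansion studied in Ref. [12]. Equation (21) supplies an explicit error bound at finite $\delta$. The critical screening parameter satisfies

$$\sqrt{2/\delta_c}=N+\frac l{2(\ln N+\gamma)}+O(\ln^{-3}N).$$

The first term is the WKB law of Ref. [14]. The second shows how the degeneracy in $l$ is lifted at threshold.

## VI. Concluding Remarks

The omitted part of the centrifugal barrier has an expansion in $1-e^{-r/b}$ whose nonconstant coefficients all have one sign. This leads to an exact quantization condition for the M-R potential at every $l\ge1$. The same integral representation gives a closed energy formula with proved bounds, and a zero-energy analysis gives the logarithmic term in the critical couplings.

The exact condition involves a limit, and its convergence is slow for very weakly bound levels. The closed formula requires the conditions (17). Equation (30) is an asymptotic law and is not intended for small $n$.
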